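\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\Diag}{\mathrm{Diag}}

\title[Sharpness via Gelfand's trick]{Sharpness of proper and cocompact actions\\ via Gelfand's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the Sharpness Theorem of Kassel and Tholozan: if a discrete subgroup $\Gamma$ of a connected real linear reductive Lie group $G$ acts properly discontinuously and cocompactly on a homogeneous space $G/H$, then $\Gamma$ is finitely generated, and the distance from the Cartan projection of $\gamma\in\Gamma$ to that of $H$ grows linearly with the word length of~$\gamma$.
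The proof uses only the Cartan decomposition of~$G$, mainly through Gelfand's observation that double cosets of a maximal compact subgroup commute.
It treats all closed subgroups $H$ and $\Gamma$ at once, and it also applies to reductive groups over nonarchimedean local fields.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Compact quotients and sharpness}

Let $G$ be a connected real linear reductive Lie group and $H$ a closed subgroup.
The compact quotients of $G/H$ are the spaces $\Gamma\backslash G/H$, for $\Gamma\subset G$ a discrete subgroup whose action on $G/H$ is properly discontinuous and cocompact.
For compact~$H$, these groups $\Gamma$ are just the uniform lattices of~$G$, and the \v Svarc--Milnor lemma shows that they are finitely generated and undistorted.
For noncompact~$H$ there is in general no $G$-invariant distance on $G/H$, and the position of $\Gamma$ in $G$ is harder to control.

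This position is measured by the Cartan projection $\mu : G\to\aaa^+$, where $\aaa^+$ is a closed Weyl chamber in a Cartan subspace~$\aaa$ (see Section~\ref{subsec:Cartan}).
Fix a Euclidean norm $\Vert\cdot\Vert$ on~$\aaa$, and for $g\in G$ set
\[ \delta_H(g) := \inf_{h\in H} \Vert\mu(g)-\mu(h)\Vert . \]
Benoist \cite{ben96} and Kobayashi \cite{kob96} showed that proper discontinuity amounts to $\delta_H$ tending to infinity on~$\Gamma$.
The following two notions ask for a linear rate.
We write $|\cdot|_S$ for the word length associated with a generating subset~$S$.

\begin{definition}[\cite{kk16,kt}] \label{def:sharp}
Let $\Gamma$ be a closed subgroup of~$G$.
\begin{enumerate}
  \item Its action on $G/H$ is \emph{sharp} if, for some $c,c'>0$, every $\gamma\in\Gamma$ satisfies $\delta_H(\gamma)\geq c\,\Vert\mu(\gamma)\Vert-c'$.
  \item It is \emph{sharply embedded in $G$ with respect to~$H$} if it has a compact generating subset $S$ and, for some $c,c'>0$, every $\gamma\in\Gamma$ satisfies $\delta_H(\gamma)\geq c\,|\gamma|_S-c'$.
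\end{enumerate}
\end{definition}

The choice of $S$ in (2) only affects the constants, because $|\cdot|_S$ is bounded on compact subsets of~$\Gamma$ (by Baire's theorem if $\Gamma$ is not discrete).

Kassel and Kobayashi \cite[Conj.\,4.12]{kk16} conjectured that all compact quotients of reductive homogeneous spaces are sharp.
The case of $(G_0\times G_0)/\Diag(G_0)$ with $G_0$ of real rank one was settled in \cite{kas-PhD,gk17,ggkw17}.
Kassel and Tholozan then proved the conjecture in general, in the stronger form~(2) and for any closed subgroup $H$ \cite[Th.\,1.5]{kt}, and they extended it to nondiscrete $\Gamma$ \cite[Th.\,3.1]{kt}.
In real corank one, they deduced a description of compact quotients by Anosov representations, their stability under small deformations, and new nonexistence results.
The theorem has since been used in harmonic analysis as well \cite{mo26}.

The purpose of this paper is to give a short proof of both of their statements, in the following form.

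\begin{theorem} \label{thm:main}
Let $G$ be a connected real linear reductive Lie group, and let $H$ and $\Gamma$ be closed subgroups such that the action of $\Gamma$ on $G/H$ is proper and cocompact.
Then $\Gamma$ has a compact generating subset $S$ (finite if $\Gamma$ is discrete) such that
\begin{equation} \label{eqn:main}
\delta_H(\gamma) \geq |\gamma|_S - 2 \qquad\text{for all }\gamma\in\Gamma.
\end{equation}
In particular, $\Gamma$ is sharply embedded in $G$ with respect to~$H$, its action on $G/H$ is sharp, and it is quasi-isometrically embedded in~$G$.
\end{theorem}

\subsection{Strategy of proof and relation to earlier work}

Let $K$ be a maximal compact subgroup of~$G$ and $B\subset G$ a bi-$K$-invariant ``unit ball''.
Choose a compact set $C\supset K$ with $G=\Gamma CH$, and let $U=CHK$.
Bi-$K$-invariant subsets of $G$ commute, so $B$ can be moved across~$H$.
Together with cocompactness, this gives
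\[ UB \subset SU \]
for some compact subset $S$ of~$\Gamma$, hence $UB^n\subset S^nU$ for all~$n$.
Any $\gamma\in\Gamma$ with $\delta_H(\gamma)<n$ lies in $UB^n$, and $\Gamma\cap U$ is compact by properness.
So $\gamma$ is a product of $n+1$ elements of a fixed compact subset of~$\Gamma$.

The commutation property is Gelfand's classical trick \cite{gel50}, and the set $S$ is the one used in the usual proof of the \v Svarc--Milnor lemma (see \cite[Th.\,4.C.5]{ch16}).
Reading properness inside $G$, through products of $H$ with compact sets, goes back to Benoist and Kobayashi \cite{ben96,kob96}.
The idea of cutting $\delta_H(\gamma)$ into unit steps, each of which costs a bounded word length, is due to Kassel and Tholozan \cite[\S\,3]{kt}.

Their proof, the only earlier one that we know of, carries out this idea geometrically.
It first reduces to reductive $H$ by passing to $G\times G$.
It then uses the polar decomposition of $G$ and the Lipschitz property of $\mu$ to interpret $\delta_H$ as a gap between timelike submanifolds of $G/H$.
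This gap is pulled back by a $\Gamma$-equivariant map $G/H\to G/K$, obtained from a section of a fiber bundle.
Finally, a compactness lemma and a subdivision lemma compare it with a $\Gamma$-invariant Riemannian distance.
Our contribution is to observe that Gelfand's trick replaces all of these steps.
We use no result of \cite{kt}, nor the Benoist--Kobayashi criterion.

\subsection{Organization of the paper}

In Section~\ref{sec:reminders} we recall the Cartan decomposition and draw two consequences from it.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:other}, which is not needed for this proof, applies the same argument to Gelfand pairs and to reductive groups over nonarchimedean local fields.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reminders: Cartan decomposition and Gelfand's trick} \label{sec:reminders}

For subsets $P,Q$ of a group, we set $PQ=\{pq \mid p\in P,\ q\in Q\}$ and write $P^n$ for the $n$-fold product of~$P$, with $P^0=\{1\}$.
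Given a subgroup~$K$, we call $P$ \emph{bi-$K$-invariant} if $KPK=P$.

\subsection{Cartan decomposition} \label{subsec:Cartan}

Let $G$ be a connected real linear reductive Lie group and $\sigma$ a Cartan involution of~$G$.
The fixed points of $\sigma$ form a maximal compact subgroup~$K$.
Let $\aaa$ be a maximal abelian subspace of the $(-1)$-eigenspace of $\mathrm{d}\sigma$, and $\aaa^+\subset\aaa$ a closed Weyl chamber.

\begin{fact}[{see \cite[Th.\,7.39]{kna02}}] \label{fact:KAK}
For every $g\in G$ there is a unique $\mu(g)\in\aaa^+$ such that $g\in K\exp(\mu(g))K$.
\end{fact}

Our unit ball is the compact set
\begin{equation} \label{eqn:B}
B := K\,\exp\big(\{a\in\aaa \mid \Vert a\Vert\leq 1\}\big)\,K .
\end{equation}
It is bi-$K$-invariant and contains~$1$.

\begin{lemma} \label{lem:nbhd}
Let $H$ be a subgroup of~$G$ and $n\geq 1$ an integer.
If $g\in G$ satisfies $\delta_H(g)<n$, then $g\in KHB^n$.
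\end{lemma}

\begin{proof}
Write $\mu(g)=\mu(h)+a$ with $h\in H$ and $\Vert a\Vert<n$.
Since $\aaa$ is abelian,
\[ \exp(\mu(g)) = \exp(\mu(h))\,\exp(a/n)^n \in KhK\,B^n . \]
Therefore $g\in KhKB^nK=KhB^n$.
\end{proof}

\subsection{Gelfand's trick}

We include the proof of the following classical lemma.

\begin{lemma}[Gelfand \cite{gel50}] \label{lem:Gelfand}
Any two bi-$K$-invariant subsets $P,Q$ of $G$ satisfy $PQ=QP$.
\end{lemma}

\begin{proof}
The map $g\mapsto g^*:=\sigma(g)^{-1}$ reverses products, sends $K$ onto~$K$, and fixes each point of $\exp(\aaa)$.
By Fact~\ref{fact:KAK}, it sends each double coset $KgK$ onto itself, hence also each bi-$K$-invariant set.
Thus $PQ=(PQ)^*=Q^*P^*=QP$.
\end{proof}

For $G=\mathrm{SL}(d,\R)$ and $K=\mathrm{SO}(d)$, the map $g\mapsto g^*$ is transposition.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Sharpness Theorem} \label{sec:proof}

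\subsection{A \v Svarc--Milnor lemma relative to $H$}

The main step involves no Lie theory, so we state it for any locally compact group.

\begin{proposition} \label{prop:main}
Let $G$ be a locally compact group, $K$ a compact subgroup, and $H,\Gamma$ closed subgroups such that the action of $\Gamma$ on $G/H$ is proper and cocompact.
Let $B$ be a compact bi-$K$-invariant subset of $G$ containing~$1$, and suppose that
\begin{equation} \label{eqn:commute}
(KHK)\,B = B\,(KHK).
\end{equation}
Then there is a compact subset $S=S^{-1}$ of $\Gamma$ such that
\[ \Gamma\cap KHB^n \subset S^{n+1} \qquad\text{for all } n\in\N. \]
\end{proposition}

\begin{proof}
By cocompactness, $G=\Gamma CH$ for some compact subset $C$ of~$G$, which we enlarge so that it contains~$K$.
Let $D$ be the image of $CB$ in $G/H$.
It is compact and contains the image of~$C$.
Set
\[ S := \{\gamma\in\Gamma \mid \gamma\cdot D\cap D\neq\emptyset\} \qquad\text{and}\qquad U := CHK . \]
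The set $S$ is symmetric, and it is compact by properness.
It has two properties.
\begin{enumerate}
  \item[(a)] \emph{$CB\subset SCH$.}
  Indeed, any $g\in CB$ lies in $\gamma CH$ for some $\gamma\in\Gamma$.
  Then $gH\in\gamma\cdot D\cap D$, so $\gamma\in S$.
  \item[(b)] \emph{$\Gamma\cap U\subset S$.}
  Indeed, if $\gamma\in\Gamma$ equals $chk$ with $(c,h,k)\in C\times H\times K$, then $\gamma$ sends the point $k^{-1}H\in D$ to the point $cH\in D$.
\end{enumerate}
Using \eqref{eqn:commute}, then $BK=B$, then (a), we get
\[ UB \,\subset\, C\,(KHK)\,B \,=\, CB\,(KHK) \,=\, CB\,HK \,\subset\, SCH\,HK \,=\, SU . \]
By induction, $UB^n\subset S^nU$ for all $n\in\N$.

Now let $\gamma\in\Gamma\cap KHB^n$.
Since $KH\subset U$, we can write $\gamma=su$ with $s\in S^n$ and $u\in U$.
Then $u=s^{-1}\gamma$ belongs to~$\Gamma$, hence to $S$ by~(b).
Thus $\gamma\in S^{n+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

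Take $K$ as in Section~\ref{subsec:Cartan} and $B$ as in \eqref{eqn:B}.
Condition \eqref{eqn:commute} holds by Lemma~\ref{lem:Gelfand}, so Proposition~\ref{prop:main} provides a compact set $S\subset\Gamma$.
Given $\gamma\in\Gamma$, let $n=\lfloor\delta_H(\gamma)\rfloor+1$.
By Lemma~\ref{lem:nbhd} we have $\gamma\in KHB^n$, hence $\gamma\in S^{n+1}$.
Therefore $S$ generates $\Gamma$ and
\[ |\gamma|_S\leq n+1\leq\delta_H(\gamma)+2 . \]
This proves \eqref{eqn:main}, so $\Gamma$ is sharply embedded in $G$ with respect to~$H$.

The last two assertions follow in the usual way.
Up to replacing $\Vert\cdot\Vert$ by an equivalent norm, $\Vert\mu(g)\Vert$ is the distance from $K$ to $gK$ in the Riemannian symmetric space $G/K$.
By the triangle inequality, there is thus $\kappa>0$ such that $\Vert\mu(\gamma)\Vert\leq\kappa\,|\gamma|_S$ for all $\gamma\in\Gamma$.
We also have $\delta_H(\gamma)\leq\Vert\mu(\gamma)\Vert$, since $\mu(1)=0$.
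Hence
\[ \kappa^{-1}\Vert\mu(\gamma)\Vert-2 \,\leq\, |\gamma|_S-2 \,\leq\, \delta_H(\gamma) \,\leq\, \Vert\mu(\gamma)\Vert \qquad\text{for all }\gamma\in\Gamma . \]
This shows that the action is sharp and that $\Gamma$ is quasi-isometrically embedded in~$G$.
\qed

\begin{remark}
The hypothesis of Theorem~\ref{thm:main} is symmetric in $\Gamma$ and~$H$: it says that $\Gamma\times H$ acts properly and cocompactly on $G$ by left and right multiplication.
Exchanging the two groups, we see that $H$ too is compactly generated and quasi-isometrically embedded in~$G$.
This recovers the obstruction to compact quotients given in \cite[\S\,5.4]{kt}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness beyond real reductive groups} \label{sec:other}

\subsection{Gelfand pairs}

Let $G$ be a locally compact group and $K$ a compact subgroup.
One calls $(G,K)$ a \emph{Gelfand pair} if convolution of compactly supported bi-$K$-invariant measures is commutative (see \cite{wol07}).
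Each double coset $KxK$ is the support of a bi-$K$-invariant probability measure, and the convolution of the measures attached to $x$ and $y$ has support $KxKyK$.
So in a Gelfand pair $KxKyK=KyKxK$ for all $x,y\in G$, and \eqref{eqn:commute} holds for every bi-$K$-invariant set~$B$.

\begin{corollary}
Let $(G,K)$ be a Gelfand pair with $G$ compactly generated, and let $H,\Gamma$ be closed subgroups such that the action of $\Gamma$ on $G/H$ is proper and cocompact.
Then $\Gamma$ is compactly generated and quasi-isometrically embedded in~$G$.
\end{corollary}

\begin{proof}
Choose a compact, symmetric, bi-$K$-invariant generating subset $B$ of $G$ containing~$1$.
Proposition~\ref{prop:main} gives a compact set $S\subset\Gamma$ with $\Gamma\cap B^n\subset S^{n+1}$ for all~$n$.
Thus $S$ generates $\Gamma$ and $|\gamma|_S\leq|\gamma|_B+1$.
Conversely, $|\gamma|_B\leq|\gamma|_S\,\max_{s\in S}|s|_B$.
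\end{proof}

The commutation hypothesis cannot be dropped, as the following example shows.

\begin{example}
Let $G$ be the affine group of the real line and $H$ the stabilizer of~$0$.
The group $\Gamma\simeq\Z$ generated by $t : x\mapsto x+1$ acts properly and cocompactly on $G/H=\R$.
It is exponentially distorted in~$G$, because $t^{2^n}=d^n\,t\,d^{-n}$ for $d : x\mapsto 2x$.
\end{example}

\subsection{Reductive groups over nonarchimedean local fields}

Let $G$ be the group of rational points of a connected reductive group over a nonarchimedean local field.
Let $Z$ be the group of rational points of the centralizer of a maximal split torus.
Let $K$ be the stabilizer of a special point of the corresponding apartment in the extended Bruhat--Tits building; it is a compact open subgroup of~$G$.

\begin{fact}[{see \cite[\S\,3.3.3]{tit79} and \cite[\S\,3.5 \& Cor.\,4.1]{car79}}] \label{fact:padic}
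There exist a Euclidean space~$\aaa$, a closed Weyl chamber $\aaa^+\subset\aaa$, and a homomorphism $\nu : Z\to\aaa$, with kernel $Z\cap K$ and image a lattice, such that the following holds.
Every $g\in G$ lies in $KzK$ for some $z\in\nu^{-1}(\aaa^+)$, and $\mu(g):=\nu(z)$ depends only on~$g$.
Moreover, $(G,K)$ is a Gelfand pair.
\end{fact}

We define $\delta_H$ from $\mu$ as before.

\begin{theorem} \label{thm:padic}
In this setting, let $H,\Gamma$ be closed subgroups of $G$ such that the action of $\Gamma$ on $G/H$ is proper and cocompact.
Then $\Gamma$ has a compact generating subset $S$ such that $\delta_H(\gamma)\geq|\gamma|_S-2$ for all $\gamma\in\Gamma$.
\end{theorem}

For $(G_0\times G_0)/\Diag(G_0)$ with $G_0$ semisimple of rank one, and $\Gamma$ discrete, finitely generated and torsion-free, sharpness was obtained by Kassel \cite[Th.\,1.1 \& 1.4]{kas10}, using the Bruhat--Tits tree.

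\begin{proof}
Choose a basis $(e_i)$ of the lattice $\nu(Z)$, and let $F\subset Z$ be a finite set consisting of $1$ and of preimages of the vectors $\pm e_i$.
By equivalence of norms, there is an integer $m\geq 1$ such that every $a\in\nu(Z)$ is a sum of at most $m\Vert a\Vert$ vectors $\pm e_i$.
Set $B:=KF^mK$.

Let $\gamma\in\Gamma$ and $n=\lfloor\delta_H(\gamma)\rfloor+1$.
There exist $h\in H$ and $z,z'\in Z$ such that $\gamma\in KzK$, $h\in Kz'K$, and $\Vert\nu(z'^{-1}z)\Vert<n$.
Then $z'^{-1}z\in F^{mn}(Z\cap K)\subset B^n$, so $\gamma\in Kz'B^n\subset KHB^n$.
Since $(G,K)$ is a Gelfand pair, Proposition~\ref{prop:main} applies and gives $\gamma\in S^{n+1}$, for a compact set $S\subset\Gamma$ independent of~$\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
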